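\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[equation]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cqg}{\C_q[G]}
\newcommand{\cql}{\C_q[L]}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\inv}{^{-1}}
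\newcommand{\supp}{\mathrm{Supp}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\im}{\mathrm{Im}}

\begin{document}

\title[Harish-Chandra Modules of Quantum Coordinate Algebras]{Classification of Simple Harish-Chandra Modules of Quantum Coordinate Algebras and Parabolic Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the simple modules with finite dimensional weight spaces over the quantum coordinate algebra $\cqg$, for every simply connected semisimple group $G$ and every $q$ that is not a root of 1. This is the counterpart for $\cqg$ of the Fernando--Mathieu classification for semisimple Lie algebras. We first construct a parabolic induction from Levi subgroups and prove that it takes simple modules to simple modules. Its Borel case gives the highest weight modules of Levendorski\u{\i} and Soibelman. We then show that every simple module with finite dimensional weight spaces is induced from a cuspidal one, and we list the cuspidal modules. As applications, we obtain a character formula, show that the Gelfand--Kirillov dimension of each such module is half the dimension of its symplectic leaf, and determine which primitive ideals occur as annihilators. In type $(w,w)$ all these modules are among the tensor modules of H.~Zhang, H.~Zhang and R.~B.~Zhang. Other types give new families.
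\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a simply connected complex semisimple group with maximal torus $T$, Weyl group $W$ and weight lattice $P$, and let $\cqg$ be its quantum coordinate algebra. In this paper $q\in\C^*$ is never a root of 1.

The primitive ideals of $\cqg$ are known from the work of Hodges and Levasseur \cite{HL} and Joseph \cite{Jo,Jo1}, see also Yakimov \cite{Ya}. Each has a \emph{type} $\ww=(w_1,w_2)\in W\times W$, and those of type $\ww$ correspond to the symplectic leaves in the double Bruhat cell $G^{w_1,w_2}$. These leaves have dimension $l(w_1)+l(w_2)+r$, where $r$ is the rank of $w_1-w_2$.

Much less is known about the simple modules themselves. Levendorski\u{\i} and Soibelman \cite{LS} determined the highest weight modules, which have type $(w,w)$ and are tensor products of modules lifted from $\C_q[SL_2]$. They were studied further by Saito \cite{Sa} and Tanisaki \cite{Ta}. For $G=SL_2$, H.~Zhang, H.~Zhang and R.~B.~Zhang \cite{ZZZ} found all simple modules on which the two off-diagonal generators act semisimply, and called them \emph{typical}. They proved that tensor products of typical modules along a reduced expression of $w$ are simple of type $(w,w)$, and they constructed simple modules of some other types. To our knowledge, no classification going beyond highest weight modules has been available for general $G$.

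For a semisimple Lie algebra, where a list of all simple modules is also out of reach, the basic classification theorem is that of Fernando \cite{Fe} and Mathieu \cite{Ma}. It describes the simple modules with finite dimensional weight spaces. We solve the same problem for $\cqg$. The algebra $\cqg$ is graded by $P\times P$, and we call a simple module a \emph{Harish-Chandra module} if it is graded compatibly with some coarsening of this grading and the components are finite dimensional. Equivalently, some commuting family of Laurent monomials in Joseph's normal elements has a nonzero finite dimensional joint eigenspace on it (Proposition \ref{prop-hc}). Highest weight modules and typical modules are examples.

The first ingredient is a parabolic induction. Two $W$-conjugate weights $\nu_1,\nu_2$ define a $\Z$-grading of $\cqg$. Let $L$ be the standard Levi subgroup attached to their dominant conjugate. Theorem \ref{thm-ind} gives a bijection
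\[\{\text{simple $\cql$-modules}\}\longrightarrow\{\text{simple $\cqg$-modules with a compatible grading bounded above}\}.\]
Here the whole induced module is simple, so one does not have to pass to a quotient. No finiteness assumption is made on the $\cql$-module. For regular weights $L=T$, and the highest weight modules of \cite{LS} arise in this case.

The second ingredient is the list of \emph{cuspidal} modules (Theorem \ref{thm-cusp}). They exist in type $\uu=(u_1,u_2)$ exactly when
\[l(u_1)+l(u_2)+\mathrm{rank}(u_1-u_2)=2\,|\supp(\uu)|,\]
and we call such types \emph{toric}. A cuspidal module $N(\Lambda,\chi)$ has one dimensional weight spaces. It is given by a maximal commutative group $\Lambda$ of monomials in the normal elements and a character $\chi$ of $\Lambda$. There is one polyhedral condition on $\Lambda$ and one nonresonance condition on $\chi$.

Our main result is Theorem \ref{thm-main}. For a type $\ww$, the inversions of $w_1$ and $w_2$ define a hyperplane arrangement in the fixed space of $w_1w_2\inv$. Each face $F$ of it determines a Levi subgroup and a type $\uu(F)$ for that subgroup. \emph{The simple Harish-Chandra modules of type $\ww$ are exactly the induced modules $\Ind_F\,N(\Lambda,\chi)$ with $\uu(F)$ toric, and the module determines $F$, $\Lambda$ and the orbit of $\chi$.} Each of them comes with a monomial basis and a product formula for its character.

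We give three applications. Every simple Harish-Chandra module has Gelfand--Kirillov dimension half the dimension of its leaf (Corollary \ref{cor-gk}). A primitive ideal of type $\ww$ annihilates such a module if and only if exactly $r$ of the inversions of $w_1$ and $w_2$, counted with multiplicity, lie in the image of $w_1-w_2$ (Corollary \ref{cor-exist}). In type $(w,w)$, every simple Harish-Chandra module is one of the tensor modules of \cite{ZZZ}, twisted by a character, for any prescribed reduced expression (Theorem \ref{thm-ww}). We do not classify modules with infinite dimensional weight spaces or with no weights. For the primitive ideals that fail the above test, induction reduces the construction of a simple module to the elliptic types of Levi subgroups (Corollary \ref{cor-elliptic}).

Several ideas are borrowed. Dividing generators into injective and locally nilpotent ones is Fernando's method \cite{Fe}. The algebra acting on the top of a graded module is the Cartan subquotient, or $B$-algebra, of \cite{BLPW}. The link between braid operators and highest weight vectors goes back to \cite{LS}. Weight modules over algebras with commutative degree zero part are treated as in \cite{MV}. We also rely on the presentation of quantum double Bruhat cells due to Goodearl and Yakimov \cite{GY1,GY2}.

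\section{Preliminaries}

\subsection{Quantum Coordinate Algebra and Braid Operators}

We follow the conventions of \cite[Section 2]{ZZZ}. Let $\Phi$ be the root system, $\alpha_1,\dots,\alpha_n$ the simple roots, $\omega_1,\dots,\omega_n$ the fundamental weights, $\rho=\sum\omega_i$, and $P^+$ the set of dominant weights. For $w\in W$ put $\Phi_w=\{\beta\in\Phi^+\mid w\inv\beta<0\}$. For $\ww=(w_1,w_2)$, let $\supp(\ww)$ be the set of indices occurring in a reduced expression of $w_1$ or $w_2$. The roots in $\Phi_{w_1}\cup\Phi_{w_2}$ span the same space as the $\alpha_i$, $i\in\supp(\ww)$.

Let $U$ be the quantized enveloping algebra, with generators $E_i,F_i,K_i^{\pm1}$. The algebra $R=\cqg$ is spanned by the matrix coefficients $c_{f,v}$ of finite dimensional type 1 modules $V$, and $c_{f,v}c_{f',v'}=c_{f\otimes f',v\otimes v'}$. If $f\in(V_\mu)^*$ and $v\in V_{\mu'}$, we say that $c_{f,v}$ has \emph{biweight} $(\mu,\mu')$. This makes $R$ a $P\times P$-graded algebra.

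Lusztig's operator $T_i$ is invertible, natural in $V$, and maps $V_\mu$ onto $V_{s_i\mu}$. By \cite[Proposition 5.3.4]{Lu}, on a tensor product it is given by
\begin{equation}\label{eq-Ti}
T_i=(T_i\otimes T_i)\sum_{j\ge0}a_{ij}F_i^j\otimes E_i^j,\qquad a_{ij}\in\C,\ a_{i0}=1.
\end{equation}

For $\Theta\subset\{1,\dots,n\}$, let $W_\Theta$ and $\Phi_\Theta$ be the corresponding parabolic subgroup and root subsystem. Let $U_\Theta$ be generated by all $K_i^{\pm1}$ and by $E_j,F_j$, $j\in\Theta$. The quantum coordinate algebra $\cql$ of the Levi subgroup $L=L_\Theta$ is the image of $R$ under restriction to $U_\Theta$.

\subsection{Spectra of $\cqg$}

For $\lambda\in P^+$, let $v_\lambda$ be a highest weight vector of weight $\lambda$ in a simple module, and $v_{-\lambda}$ a lowest weight vector of weight $-\lambda$ in a simple module. Let $v_{\pm w\lambda}$ be the extremal vectors of these two modules, and let $V^\pm_{w,\lambda}=U^\pm v_{\pm w\lambda}$ be the Demazure modules. The \emph{normal elements} are
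\[c^\pm_{w,\lambda}=c_{v^*_{\pm w\lambda},\,v_{\pm\lambda}},\quad\text{of biweight }\pm(w\lambda,\lambda).\]
They are multiplicative in $\lambda$. The ideal $J_\ww$ is generated by the $c_{f,v_\lambda}$ with $f(V^+_{w_1,\lambda})=0$ and the $c_{f,v_{-\lambda}}$ with $f(V^-_{w_2,\lambda})=0$. In particular, for regular $\lambda$,
\begin{equation}\label{eq-bruhat}
c^+_{w,\lambda}\notin J_\ww\ \Longrightarrow\ w\le w_1,\qquad c^-_{w,\lambda}\notin J_\ww\ \Longrightarrow\ w\le w_2.
\end{equation}
When $\ww$ is fixed we write $c^+_\lambda=c^+_{w_1,\lambda}$, $c^-_\lambda=c^-_{w_2,\lambda}$ and $c=c^+_\rho c^-_\rho$. If $a\in R/J_\ww$ has biweight $(\mu,\mu')$, then
\begin{equation}\label{eq-comm}
a\,c^+_\lambda=q^{(w_1\lambda,\mu)-(\lambda,\mu')}c^+_\lambda a,\qquad a\,c^-_\lambda=q^{(w_2\lambda,\mu)-(\lambda,\mu')}c^-_\lambda a.
\end{equation}
Some references have $q\inv$ in both formulas, which makes no difference below.

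The \emph{quantum double Bruhat cell} is $A_\ww=(R/J_\ww)[c\inv]$. In it $c^\pm_\lambda$ is defined for every $\lambda\in P$. Let $\EE_\ww$ be the group generated by these elements and $\C^*$. We drop the subscript $\ww$ when it is clear.

\begin{thm}[{\cite[Chapter 10]{Jo}, \cite[Theorems 2.1, 2.3, 3.1]{Ya}}]\label{thm-joseph}
(i) The ideal $J_\ww$ is completely prime. Every prime ideal of $R$ has a unique type, i.e. a pair $\ww$ such that it contains $J_\ww$ and none of the $c^\pm_\lambda$.

(ii) The algebra $R/J_\ww$ is generated by the $c_{f,v_{\pm\omega_i}}$. Such an element is nonzero exactly when $f$ does not vanish on $V^+_{w_1,\omega_i}$, respectively $V^-_{w_2,\omega_i}$.

(iii) The algebra $A_\ww$ is noetherian and has no nonzero proper $P\times P$-graded ideal. Its center is spanned by elements of $\EE_\ww$. Its primitive ideals are maximal and are generated by the maximal ideals of the center. They correspond to the primitive ideals of $R$ of type $\ww$, which form a single $T$-orbit.
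\end{thm}

The type of a simple module is that of its annihilator. The kernel of $R\to\C_q[L_\Theta]$ is $J_{(w_\Theta,w_\Theta)}$, where $w_\Theta$ is the longest element of $W_\Theta$. So the simple $\C_q[L_\Theta]$-modules are the simple $R$-modules with type in $W_\Theta\times W_\Theta$. All our algebras have countable dimension, so endomorphisms of simple modules are scalars.

\begin{lem}\label{lem-cyclic}
(i) The simple $R$-modules of type $\ww$ are the simple $A_\ww$-modules that are cyclic over $R$.

(ii) A nonzero bihomogeneous element of $A_\ww$ does not annihilate any nonzero $A_\ww$-module.
\end{lem}

\begin{proof}
(i) On a simple $R$-module of type $\ww$, the normal element $c$ is nonzero, hence bijective. Conversely, let $M=Rv$ be simple over $A_\ww$ and let $0\ne v'\in M$. Then $c^kv\in Rv'$ for some $k$, so $Rv'\supset Rc^kv=c^kRv=M$.

(ii) Such an element generates the unit ideal by Theorem \ref{thm-joseph} (iii).
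\end{proof}

\subsection{Root Generators and the Quantum Torus}

Fix $\ww$ and put
\[m=l(w_1)+l(w_2),\qquad r=\mathrm{rank}(w_1-w_2),\qquad s=|\supp(\ww)|.\]
Let $S\subset A$ be generated by all $c_{f,v_{\pm\lambda}}(c^\pm_\lambda)\inv$. The next theorem is the description of $S$ as a symmetric CGL extension, with the list of its homogeneous prime elements. It is stated in \cite{GY2} for simple groups, and the semisimple case follows by taking tensor products.

\begin{thm}[Goodearl and Yakimov, \cite{GY1,GY2}]\label{thm-GY}
(i) For a suitable enumeration $\gamma_1,\dots,\gamma_m$ of $\Phi_{w_1}\sqcup(-\Phi_{w_2})$, there are elements $x_k$ of biweight $(\gamma_k,0)$ such that
\[S=\C[x_1][x_2;\sigma_2,\delta_2]\cdots[x_m;\sigma_m,\delta_m].\]
Here $\sigma_k$ multiplies each $x_j$ by a power of $q$, and $\delta_k$ is locally nilpotent and commutes with $\sigma_k$ up to a scalar. There is a presentation of the same kind with the generators in reverse order.

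(ii) The elements $y_i=(c^+_{\omega_i}c^-_{\omega_i})\inv$ lie in $S$, and $y_i$ is a scalar for $i\notin\supp(\ww)$. With $y=c\inv\in S$,
\[A=\bigoplus_{\mu\in P}S[y\inv]\,c^+_\mu.\]

(iii) The algebra $S$ is contained in a quantum torus generated by $m$ bihomogeneous elements of $S$ and their inverses. These elements commute up to powers of $q$ and include the $y_i$, $i\in\supp(\ww)$.
\end{thm}

The sum of the roots in $\Phi_w$ is $\rho-w\rho$. Hence the nonzero element
\begin{equation}\label{eq-p}
p=x_1x_2\cdots x_m\,c\in A
\end{equation}
has biweight $(0,0)$. Since $A$ is a domain generated by $\EE$ and the $x_k$, it follows that \emph{the biweights occurring in $A$ form a group}.

\begin{lem}\label{lem-pbw}
(i) There are positive weights for the $x_k$ such that the resulting filtration of $S$ has a quantum affine space as associated graded algebra. Thus the ordered monomials form a basis of $S$ for any ordering of the generators.

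(ii) On a simple $A$-module, each $x_k$ is either injective or locally nilpotent.
\end{lem}

\begin{proof}
(i) Choose the weights successively, making that of $x_k$ larger than the weight of every monomial occurring in $\delta_k(x_j)$, $j<k$.

(ii) Consider the elements $a\in A$ for which there is an integer $e$ with $x_k^{l+e}a\in Ax_k^l$ for all $l\ge0$. They form a subalgebra. It contains $\EE$ by \eqref{eq-comm}. It contains $x_j$ for $j\le k$ because $\delta_k$ is locally nilpotent, and for $j>k$ by the reverse presentation. So it equals $A$, and the vectors killed by a power of $x_k$ form a submodule.
\end{proof}

Adjoining the $c^+_\mu$ to the torus in Theorem \ref{thm-GY} (iii), we get a quantum torus $\TT\supset A$ of dimension $m+n$. Let $\MM$ be its group of units, i.e. of nonzero multiples of monomials. Subgroups of $\MM$ will always contain $\C^*$, and their ranks are taken modulo $\C^*$. Thus $\EE$ is a saturated subgroup of rank $n+s$. Write $\HH^\perp$ for the centralizer in $\MM$ of a subgroup $\HH$.

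\begin{defn}
The type $\ww$ is \emph{toric} if $m+r=2s$.
\end{defn}

\begin{lem}\label{lem-toric}
(i) If $\HH\subset\EE$, then $\HH^{\perp\perp}\subset\EE$.

(ii) $\EE^\perp\subset\EE$ if and only if $\ww$ is toric.
\end{lem}

\begin{proof}
(i) Let $z\in\MM^\perp$. Then $\{a\in A\mid za\in A\}$ is a nonzero graded ideal, so $z\in A$. Being central, $z$ lies in $\EE$. Commutators in $\MM$ are given by an integral alternating form, so $\HH^{\perp\perp}$ is the saturation of $\HH\MM^\perp$. It is therefore contained in $\EE$.

(ii) By \eqref{eq-comm}, a monomial lies in $\EE^\perp$ exactly when its biweight lies in the space
\begin{equation}\label{eq-K}
K=\{(w_1\lambda,\lambda)\mid\lambda\in P_\Q,\ w_1\lambda=w_2\lambda\},
\end{equation}
of dimension $n-r$. The biweights of $\MM$ span a space of dimension $n+s$ containing $K$. So $\EE^\perp$ has rank $m+n-s-r$.

The $c^+_\lambda$ commute with each other, and so do the $c^-_\lambda$. The pairing between the two families has rank $r$. So $\EE\cap\EE^\perp$ has rank $n+s-2r$. Since $\EE$ is saturated, $\EE^\perp\subset\EE$ holds exactly when the two ranks agree.
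\end{proof}

\section{Representation Theory}

\subsection{Harish-Chandra Modules}

A homomorphism $\deg:P\times P\to\Gamma$ to an abelian group gives $\Gamma$-gradings of $R$, $A$ and $\TT$. By a \emph{grading} of a module we mean a decomposition $M=\bigoplus_{\gamma\in\Gamma}M_\gamma$ compatible with one of these.

\begin{defn}
A simple $R$-module is a \emph{Harish-Chandra module} if it has a grading with finite dimensional components.
\end{defn}

The support of a simple graded module lies in one coset of the image of $\deg$. Dividing that image by its finite torsion subgroup keeps the components finite dimensional. So we can and will assume that $\Gamma$ is a lattice.

\begin{lem}\label{lem-inner}
Let $M$ be a simple $A$-module graded by a lattice $\Gamma$, and let $\xi:\Gamma\to\Z$ be linear. There are $h\in\EE$ and $k\ge1$ such that $h$ acts on each $M_\gamma$ as $q^{k\xi(\gamma)}$, and $hah\inv=q^{k\xi(\deg a)}a$ for all homogeneous $a\in\TT$.
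\end{lem}

\begin{proof}
If $w_1\lambda=w_2\lambda$, then $c^+_\lambda(c^-_\lambda)\inv$ is central. It acts as a n\-on\-zero scalar and so has degree 0. Hence $\xi\circ\deg$ vanishes on the space $K$ of \eqref{eq-K}. But $K$ is the common kernel of the linear forms appearing as exponents in \eqref{eq-comm}. So a positive multiple $k\xi\circ\deg$ is an integral combination of those forms. This gives $h\in\EE$ with the stated commutation rule. The operator equal to $q^{-k\xi(\gamma)}h$ on $M_\gamma$ is an endomorphism of $M$. It is therefore a scalar, and we rescale $h$.
\end{proof}

\begin{prop}\label{prop-hc}
A simple $R$-module $M$ of type $\ww$ is a Harish-Chandra module if and only if some commutative subgroup of $\EE_\ww$ has a nonzero finite dimensional joint eigenspace in $M$.
\end{prop}

\begin{proof}
The elements given by Lemma \ref{lem-inner} commute on $M$, hence in $\EE$. Their joint eigenspaces are the components of $M$.

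Conversely, let $M_0$ be a joint eigenspace as in the statement. By \eqref{eq-comm}, conjugation by the subgroup defines a grading of $A$ of the allowed kind, and $M=\bigoplus_\gamma A_\gamma M_0$. Each $A_\gamma$ is a finitely generated right $A_0$-module, since $A$ is noetherian. So each $A_\gamma M_0$ is finite dimensional.
\end{proof}

\subsection{Restriction to Levi Subgroups}\label{sec-levi}

Let $\nu=(\nu_1,\nu_2)$ be a pair of $W$-conjugate weights. In this subsection and the next, degrees are \emph{$\nu$-degrees}, defined by
\[\deg(\mu,\mu')=(\nu_1,\mu)-(\nu_2,\mu').\]
They are integers on all biweights of $R$. Let $\nu_0$ be the dominant conjugate of $\nu_1$ and $\nu_2$, and put
\[\Theta=\{i\mid(\nu_0,\alpha_i)=0\},\qquad L=L_\Theta.\]
Write $\nu_j=z_j\nu_0$ with $z_j\in W$ of minimal length. Then $z_j\Phi_\Theta^+\subset\Phi^+$. The elements of $W$ taking $\nu_2$ to $\nu_1$ are the $z_1uz_2\inv$ with $u\in W_\Theta$.

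\begin{lem}\label{lem-coset}
Let $u\in W_\Theta$ and $w=z_1uz_2\inv$. The roots of $\Phi_w$ orthogonal to $\nu_1$ are those of $z_1\Phi_u$. Moreover, $u'\le u$ implies $z_1u'z_2\inv\le w$.
\end{lem}

\begin{proof}
The positive roots orthogonal to $\nu_1$ are the $z_1\beta$ with $\beta\in\Phi_\Theta^+$. The root $w\inv z_1\beta=z_2u\inv\beta$ has the sign of $u\inv\beta$, which proves the first claim. For $\beta\in\Phi_u$ it follows that $z_1s_\beta uz_2\inv=s_{z_1\beta}w<w$. The relations $s_\beta u<u$ generate the Bruhat order.
\end{proof}

An operator on a finite dimensional $U$-module is said to have $\nu$-degree $j$ if it maps each $V_{\mu'}$ into the sum of the $V_\mu$ with $\deg(\mu,\mu')=j$. Call a natural family of invertible operators $\sT$ \emph{$\nu$-triangular} if it has $\nu$-degree 0 and, on every tensor product,
\[\sT=\sT\otimes\sT+\sum_l a_l\otimes b_l,\]
where each $a_l$ has positive $\nu$-degree. Degrees add under composition. So the product of a $(\nu_1,\nu_2)$-triangular family and a $(\nu_2,\nu_3)$-triangular family is $(\nu_1,\nu_3)$-triangular.

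\begin{lem}\label{lem-tri}
Let $\eta\in P$. If $(\eta,\alpha_i)<0$, then $T_i$ is $(s_i\eta,\eta)$-triangular. If $(\eta,\alpha_i)>0$, then $T_i\inv$ is.
\end{lem}

\begin{proof}
By \eqref{eq-Ti}, the first factors of the correction terms of $T_i$ are the $T_iF_i^j$, $j>0$. These map $V_\mu$ to $V_{s_i\mu+j\alpha_i}$ and have degree $-j(\eta,\alpha_i)$. For $T_i\inv$ the first factors are the $F_i^jT_i\inv$. These map $V_\mu$ to $V_{s_i\mu-j\alpha_i}$ and have degree $j(\eta,\alpha_i)$.
\end{proof}

When a reduced expression of $z_j$ is applied to $\nu_0$, every letter moves the current weight, because $z_j$ is minimal. So Lemma \ref{lem-tri} gives a $(\nu_1,\nu_0)$-triangular family $\sT_1$ and a $(\nu_0,\nu_2)$-triangular family $\sT_2$. They act on weights by $z_1$ and $z_2\inv$ respectively. Define the linear map
\[\varphi:R\to\cql,\qquad \varphi(c_{f,v})(X)=f(\sT_1X\sT_2v),\quad X\in U_\Theta.\]
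It sends biweight $(\mu,\mu')$ to biweight $(z_1\inv\mu,z_2\inv\mu')$, and it vanishes on $R_k$ for $k\ne0$.

\begin{prop}\label{prop-phi}
(i) The map $\varphi:R_0\to\cql$ is a surjective algebra homomorphism, and $\varphi(R_{-k}R_k)=0$ for $k>0$.

(ii) Let $u\in W_\Theta$ and $\lambda\in P^+$. For large $N$, the following holds in $\cql$:
\[\varphi\big(c^\pm_{z_1uz_2\inv,\lambda}\big)\in\C^*\,c^\pm_{u,\,z_2\inv\lambda+N\nu_0}\,\big(c^\pm_{u,N\nu_0}\big)\inv.\]
Moreover, $c^+_{u,\nu_0}c^-_{u',\nu_0}$ is a nonzero scalar in $\cql$ for all $u,u'\in W_\Theta$.
\end{prop}

\begin{proof}
(i) We have $\varphi(c_{f,v})=c_{f\circ\sT_1,\sT_2v}|_{U_\Theta}$, and $\sT_1,\sT_2$ are invertible. This gives surjectivity.

All elements of $U_\Theta$ have $(\nu_0,\nu_0)$-degree 0. So on a tensor product, $\sT_1X\sT_2$ is the sum of
\[\sum\sT_1X_{(1)}\sT_2\otimes\sT_1X_{(2)}\sT_2\]
and of terms whose first factor has positive $\nu$-degree. An element of $R_j$ pairs nontrivially only with operators of degree $j$. Hence $\varphi(ab)=\varphi(a)\varphi(b)$ whenever $\deg a\le0$. Both remaining claims follow.

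(ii) The weight $\lambda'=z_2\inv\lambda$ of $\sT_2v_\lambda$ is extremal and satisfies $(\lambda',\alpha_j)\ge0$ for $j\in\Theta$. So $\sT_2v_\lambda$ generates the simple $U_\Theta$-module of highest weight $\lambda'$. The functional $v^*_{z_1u\lambda'}\circ\sT_1$ is nonzero and is supported on the one dimensional weight space of weight $u\lambda'$. Thus the left side is a nonzero multiple of the extremal matrix coefficient of that module with biweight $(u\lambda',\lambda')$.

The restrictions of $c^\pm_{u,\nu_0}$ to $U_\Theta$ are, up to scalars, the mutually inverse characters of weights $\pm\nu_0$. This proves the last claim. For large $N$ the weight $\lambda'+N\nu_0$ is dominant, and tensoring with the character of weight $N\nu_0$ gives the formula for $c^+$. The same argument with lowest weights applies to $c^-$.
\end{proof}

\begin{prop}\label{prop-cell}
Let $\uu\in W_\Theta\times W_\Theta$ and $w_j=z_1u_jz_2\inv$, $j=1,2$. Then $\varphi$ induces a surjective homomorphism $(A_\ww)_0\to A_\uu$, and $\varphi(\EE_\ww)=\EE_\uu$.
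\end{prop}

\begin{proof}
By Proposition \ref{prop-phi}, it suffices to show that $J_\ww\cap R_0$ lies in the kernel $Q$ of $R_0\to\cql\to R/J_\uu$. Let $\II$ be the largest $\nu$-graded ideal of $R$ with $\II_0\subset Q$. Since $Q$ is completely prime, $\II$ is graded prime, and hence prime. We show that its type $\ww'$ equals $\ww$. Fix a regular $\lambda\in P^+$.

We have $c^+_{w_1,\lambda}\notin Q$ by Proposition \ref{prop-phi} (ii). So $c^+_{w_1,\lambda}\notin J_{\ww'}$, and $w_1\le w_1'$ by \eqref{eq-bruhat}.

The element $e=c^+_{w_1',\lambda}$ is normal and nonzero modulo $\II$. Let $k$ be its degree. By maximality of $\II$, the space
\[(\II+Re)_0=\II_0+R_{-k}e=\II_0+eR_{-k}\]
is not contained in $Q$. By Proposition \ref{prop-phi} (i), this forces $k=0$ and $e\notin Q$. As $k=0$ for every regular $\lambda$, we get $w_1'\nu_2=\nu_1$. Thus $w_1'=z_1u'z_2\inv$ with $u'\in W_\Theta$. Since $e\notin Q$, Proposition \ref{prop-phi} (ii) and \eqref{eq-bruhat} give $u'\le u_1$. Then $w_1'\le w_1$ by Lemma \ref{lem-coset}.

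So $w_1'=w_1$. The same argument with $c^-$ gives $w_2'=w_2$.
\end{proof}

\subsection{Parabolic Induction}

Keep $\nu,\uu,\ww$ as in Proposition \ref{prop-cell}, and write $A=A_\ww$. All elements of $\EE$ have degree 0, and $x_k$ has degree $(\nu_1,\gamma_k)$. Split $\{1,\dots,m\}=I_-\sqcup I_0\sqcup I_+$ according to the sign of this degree. Order the generators with $I_-$ first and $I_+$ last, and write ordered monomials as $x_-^{\mathbf a}x_0^{\mathbf b}x_+^{\mathbf d}$.

\begin{lem}\label{lem-straight}
The left ideal $SS_{>0}$ has as a basis the monomials $x_-^{\mathbf a}x_0^{\mathbf b}x_+^{\mathbf d}$ with $\mathbf d\ne0$.
\end{lem}

\begin{proof}
Call a word in the generators \emph{good} if some final segment of it has positive degree. Good words span $SS_{>0}$, and the ordered good words are the listed monomials. We show that a good word is a combination of ordered good words. We use induction first on its weight in the filtration of Lemma \ref{lem-pbw}, and then on its number of inversions.

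Suppose two adjacent letters $x_jx_k$ are out of order. We can choose the final segment so that it does not separate them. Indeed, suppose it starts at $x_k$. If $\deg x_j\ge0$, add $x_j$ to it. If $\deg x_j<0$, then also $\deg x_k<0$, and we remove $x_k$ from it.

Now replace $x_jx_k$ by a multiple of $x_kx_j$ plus words of the same degree and smaller weight. All the resulting words are good, and the induction hypothesis applies to them.
\end{proof}

Put $B=A/AA_{>0}$ and $C=B_0=A_0/\sum_{k>0}A_{-k}A_k$. Then $B$ is an $(A,C)$-bimodule.

\begin{prop}\label{prop-cartan}
We have $AA_{>0}=\sum_{k\in I_+}Ax_k$. The right $C$-module $B$ is free with basis $\{x_-^{\mathbf a}\}$, and $\varphi$ induces an isomorphism $C\simeq A_\uu$.
\end{prop}

\begin{proof}
By Lemma \ref{lem-straight}, the algebra $\bar S=(S/SS_{>0})_0$ has basis $\{x_0^{\mathbf b}\}$, and $S/SS_{>0}$ is a free right $\bar S$-module on the $x_-^{\mathbf a}$. The elements $y$ and $c^+_\mu$ have degree 0 and normalize $SS_{>0}$. Hence Theorem \ref{thm-GY} (ii) gives
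\[AA_{>0}=\bigoplus_\mu(SS_{>0})[y\inv]c^+_\mu,\qquad C=\bigoplus_\mu\bar S[y\inv]c^+_\mu.\]
The first two claims follow.

The algebra $C$ maps onto $A_\uu$, so $y\ne0$ in $\bar S$. The associated graded algebra of $\bar S$ is a quantum affine space of dimension $|I_0|$. Since $y$ and the $c^+_\mu$ commute with the generators up to scalars, $C$ is a domain of Gelfand--Kirillov dimension at most $|I_0|+n$. By Lemma \ref{lem-coset}, $|I_0|=l(u_1)+l(u_2)$. So Theorem \ref{thm-GY} shows that $A_\uu$ has Gelfand--Kirillov dimension at least $|I_0|+n$. A proper quotient of a domain has smaller Gelfand--Kirillov dimension \cite[Proposition 3.15]{KL}. Therefore $C\to A_\uu$ is injective.
\end{proof}

For an $A_\uu$-module $N$, define the \emph{induced module}
\begin{equation}\label{eq-ind}
\Ind_\nu N=B\otimes_CN=\bigoplus_{\mathbf a}x_-^{\mathbf a}\otimes N.
\end{equation}
Let $\OO_\nu$ be the category of $A$-modules in which each vector is killed by $A_k$ for all large $k$. The \emph{top} of $M\in\OO_\nu$ is the $A_\uu$-module
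\[M^{\mathrm{top}}=\{v\in M\mid A_{>0}v=0\}=\{v\in M\mid x_kv=0\text{ for all }k\in I_+\}.\]

\begin{thm}\label{thm-ind}
(i) The functor $\Ind_\nu$ is an equivalence from the category of $A_\uu$-modules to $\OO_\nu$, with inverse $M\mapsto M^{\mathrm{top}}$.

(ii) As $\uu$ runs through $W_\Theta\times W_\Theta$, these functors give a bijection from the simple $\cql$-modules to the simple $\cqg$-modules that have a $\nu$-grading bounded above.
\end{thm}

\begin{proof}
(i) We use $\Omega=c^+_{\nu_2}c^-_{\nu_2}$ as a Casimir element. By \eqref{eq-comm}, $a\Omega=q^{2k}\Omega a$ for $a\in A_k$. By Proposition \ref{prop-phi} (ii), $\varphi(\Omega)$ is a nonzero scalar $\kappa$. So, by Proposition \ref{prop-cartan}, $\Omega$ acts as $\kappa$ on the top of every module.

Let $M\in\OO_\nu$. Let $M^{(k)}$ be the space of vectors killed by $A_{>k}$, so that $M^{(-1)}=0$ and $M^{(0)}=M^{\mathrm{top}}$. If $v\in M^{(k)}$ and $a\in A_k$, then $av\in M^{\mathrm{top}}$, and therefore
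\[a\Omega v=q^{2k}\Omega av=\kappa q^{2k}av.\]
Thus $\Omega-\kappa q^{2k}$ maps $M^{(k)}$ into $M^{(k-1)}$. The numbers $\kappa q^{2k}$ are distinct. So $\Omega$ is diagonalizable on $M$, and its $\kappa$-eigenspace is $M^{\mathrm{top}}$. Hence taking the top is an exact functor. It does not vanish on a nonzero module: if $v\ne0$ and $k$ is maximal with $A_kv\ne0$, then $A_kv\subset M^{\mathrm{top}}$.

By \eqref{eq-ind}, the $\kappa$-eigenspace of $\Ind_\nu N$ is $N$. The natural map $\Ind_\nu(M^{\mathrm{top}})\to M$ is therefore bijective on tops. Its kernel and cokernel have zero top, so they vanish.

(ii) Let $M$ be a simple $R$-module of some type $\ww$, with a $\nu$-grading bounded above. The $c^\pm_\lambda$ act bijectively, so they have degree 0. This means $w_1\nu_2=w_2\nu_2=\nu_1$, so $\ww$ comes from a unique $\uu$. By (i), $M=\Ind_\nu N$ for a simple $A_\uu$-module $N$, which must be the highest nonzero component of $M$. For $0\ne v\in N$ we have $Rv=M$, hence $R_0v=N$. So $N$ is simple over $\cql$.

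Conversely, let $N$ be a simple $\cql$-module of type $\uu$ and let $0\ne v\in N$. Then $M=\Ind_\nu N$ is simple over $A$. The subspace $Rv=RN$ is stable under $c\inv$, because $c\inv RN=Rc\inv N=RN$. So $Rv=M$, and Lemma \ref{lem-cyclic} applies.
\end{proof}

For any type $\ww$, put
\[\fa_\ww=\{\nu\in P_\Q\mid w_1\inv\nu=w_2\inv\nu\}.\]
Its orthogonal complement is $\im(w_1-w_2)$. We identify $\nu\in\fa_\ww\cap P$ with the pair $(\nu,w_1\inv\nu)$.

\begin{cor}\label{cor-elliptic}
Every primitive ideal of $\cqg$ is the annihilator of a simple module induced from a simple $\C_q[L_\Theta]$-module of a type $\uu$ with $\mathrm{rank}(u_1-u_2)=|\Theta|$.
\end{cor}

\begin{proof}
Given $\ww$, choose $\nu\in\fa_\ww\cap P$ so that every root orthogonal to $\nu$ lies in $\im(w_1-w_2)$. Then $|\Theta|\le r=\mathrm{rank}(u_1-u_2)\le|\Theta|$. Induce any simple module of type $\uu$ and twist it by $T$. Twisting preserves gradings, and it is transitive on the primitive ideals of type $\ww$.
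\end{proof}

\subsection{Cuspidal Modules}

In this subsection $A,\EE,\TT,\MM,p$ and the $x_k$ refer to a fixed type $\uu$, and degrees are again taken in arbitrary lattices.

\begin{defn}
A simple $A$-module $N$ is \emph{cuspidal} if it has a grading by a lattice $\Gamma$ with finite dimensional components, and there is a subgroup $\Gamma'\subset\Gamma$ such that

(a) the support of $N$ lies in finitely many cosets of $\Gamma'$, and

(b) every element of $\Gamma'$ is the degree of a bihomogeneous element of $A$ acting injectively on $N$.
\end{defn}

We first construct such modules. Suppose $\uu$ is toric and let $\Lambda$ be a maximal commutative subgroup of $\EE$. By Lemma \ref{lem-toric}, $\Lambda\supset\EE^\perp$, so $\Lambda^\perp\subset\EE^{\perp\perp}\subset\EE$. Hence $\Lambda^\perp=\Lambda$. It follows that
\[\Gamma_\Lambda=\MM/\Lambda\]
is a lattice, and that the class of a monomial in it depends only on its biweight. This defines a grading of the allowed kind. Indeed, the degree map extends to $P\times P$ after $\Gamma_\Lambda$ is enlarged by a finite index.

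A \emph{character} of $\Lambda$ is a homomorphism $\chi:\Lambda\to\C^*$ that is the identity on scalars. The characters are the points of the Laurent polynomial algebra $\C[\Lambda]\subset A$. The group $\Gamma_\Lambda$ acts freely on them by conjugation, multiplying their values by powers of $q$. Write $[\chi]$ for the orbit of $\chi$, and put
\[N(\Lambda,\chi)=\TT\otimes_{\C[\Lambda]}\C_\chi=\bigoplus_{\gamma\in\Gamma_\Lambda}\C e_\gamma.\]
The lines $\C e_\gamma$ are the weight spaces of $\Lambda$, and their weights make up $[\chi]$. The element $p$ of \eqref{eq-p} has degree 0, so it is a nonzero element of $\C[\Lambda]$.

\begin{defn}
The orbit $[\chi]$ is \emph{nonresonant} if $p$ has no zero on it. The subgroup $\Lambda$ is \emph{proper} if $\Gamma_\Lambda\otimes\mathbb R$ is positively spanned by the degrees of the following finitely many biweights, $1\le i\le n$:
\[(\mu,\omega_i),\ \text{$\mu$ a weight of }V^+_{u_1,\omega_i};\qquad(\mu,-\omega_i),\ \text{$\mu$ a weight of }V^-_{u_2,\omega_i}.\]
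\end{defn}

Resonant characters lie on countably many hypersurfaces, so nonresonant orbits exist. By Theorem \ref{thm-joseph} (ii), $\Lambda$ is proper exactly when the degrees occurring in $R/J_\uu$ form a group. In particular, every $\Lambda$ containing $c$ is proper, since $R/J_\uu$ and $A$ then have the same degrees.

\begin{thm}\label{thm-cusp}
(i) Cuspidal $A_\uu$-modules exist only if $\uu$ is toric. In that case they are the modules $N(\Lambda,\chi)$ with $[\chi]$ nonresonant, and distinct pairs $(\Lambda,[\chi])$ give nonisomorphic modules.

(ii) No nonzero bihomogeneous element of $A_\uu$ is locally nilpotent on a cuspidal module.

(iii) A cuspidal module $N(\Lambda,\chi)$ is simple over $\cqg$ if and only if $\Lambda$ is proper.
\end{thm}

\begin{proof}
\emph{Step 1.} Let $\uu$ be toric and $[\chi]$ nonresonant. Since $p$ kills no $e_\gamma$, none of its factors $x_k$ kills any $e_\gamma$. The degrees of the $x_k$ and of $\EE$ generate as a monoid the group of degrees of $A$. This group is $\Gamma_\Lambda$, because $A$ contains generators of $\MM$. An $A$-submodule of $N(\Lambda,\chi)$ is a sum of lines $\C e_\gamma$, so $N(\Lambda,\chi)$ is simple over $A$. It is cuspidal with $\Gamma'=\Gamma_\Lambda$. It determines $\Lambda$, as the set of elements of $\EE$ having an eigenvector, and then it determines $[\chi]$.

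\emph{Step 2.} Now let $\uu$ be arbitrary and let $N$ be cuspidal. Let $\Lambda\subset\MM$ be the group of monomials of degree 0. We claim that $\Lambda$ is commutative.

By Theorem \ref{thm-joseph} (iii), the annihilator of $N$ is $\mathfrak mA$ for a maximal ideal $\mathfrak m$ of the center, and $\bar A=A/\mathfrak mA$ is simple. The algebras $A$ and $\TT$ have the same center, as we saw in the proof of Lemma \ref{lem-toric}. So $\bar A$ embeds in the quantum torus $\TT/\mathfrak m\TT$, which is a domain.

By (b), $\dim N_\gamma$ is constant along cosets of $\Gamma'$. By (a), it is bounded. Hence the image $\bar A_0$ of $A_0$ embeds in a product of matrix algebras of bounded size. By Posner's theorem, its quotient division ring $D$ is finite dimensional over its center.

Any $h\in\Lambda$ can be written as $a\inv b$ with $a,b\in A$ nonzero and bihomogeneous. The biweights of $A$ form a group, so after multiplying $a$ and $b$ on the left we may assume $a,b\in A_0$. By Lemma \ref{lem-cyclic} (ii), $a\ne0$ in $\bar A$. Thus $\Lambda$ maps into $D^*$. If $hh'=q^jh'h$ with $h,h'\in\Lambda$, taking reduced norms shows that $q^j$ is a root of 1. So $j=0$.

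\emph{Step 3.} Let $\HH\subset\EE$ be generated by the elements that Lemma \ref{lem-inner} attaches to $N$. They preserve every $N_\gamma$, so $\HH\subset\Lambda$. Their commutation rule gives $\HH^\perp=\Lambda$. By Step 2 and Lemma \ref{lem-toric} (i),
\[\Lambda\subset\Lambda^\perp=\HH^{\perp\perp}\subset\EE,\qquad\Lambda^\perp\subset\HH^\perp=\Lambda.\]
So $\Lambda$ is a maximal commutative subgroup of $\EE$, and $\EE^\perp\subset\Lambda^\perp\subset\EE$. By Lemma \ref{lem-toric} (ii), $\uu$ is toric.

Since $\Lambda\subset A\subset\TT$, we also get $A_0=\C[\Lambda]$. Each nonzero $N_\gamma$ is a simple $A_0$-module, so it is one dimensional.

\emph{Step 4.} We prove (ii). Let $x\ne0$ be bihomogeneous. No power of $x$ annihilates $N$. So, by (a), a positive multiple of $\deg x$ lies in $\Gamma'$. Replacing $x$ by a power, choose by (b) a bihomogeneous element $b$ of degree $-\deg x$ that is injective, hence bijective, on $N$. Then $bx\in\C[\Lambda]$.

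Choose $\delta$ with $xN_\delta\ne0$. Each element of $\Lambda$ commutes with $b$ up to a power of $q$. So there is a Laurent polynomial $g$ such that $bx$ acts on the line $N_{\delta+i\deg x}=b^{-i}N_\delta$ as $g(q^i)$, for all $i\in\Z$. Since $g(1)\ne0$, we have $g(q^i)\ne0$ for all $i\ge i_0$, for some $i_0$. Then no power of $x$ kills $N_{\delta+i_0\deg x}$.

\emph{Step 5.} By (ii) and Lemma \ref{lem-pbw} (ii), all $x_k$ are injective on $N$. So the weights of $\Lambda$ on $N$ fill a whole orbit $[\chi]$, and $p$ has no zero on it. Both $N$ and $N(\Lambda,\chi)$ are now simple quotients of $A\otimes_{\C[\Lambda]}\C_\chi$. This weight module is generated by its one dimensional $\chi$-weight space, so it has only one simple quotient. This completes the proof of (i).

\emph{Step 6.} If $N(\Lambda,\chi)$ is simple over $R$, then every element of $\Gamma_\Lambda$ is a degree of $R/J_\uu$, so $\Lambda$ is proper. Conversely, let $\Lambda$ be proper. There is a nonzero bihomogeneous $a\in R/J_\uu$ of degree $-\deg c$. By Lemma \ref{lem-cyclic} (ii), for some $\gamma$ the vector $ace_\gamma$ is a nonzero multiple of $e_\gamma$. Then $Re_\gamma\subset Rce_\gamma=cRe_\gamma$, so $Re_\gamma$ is an $A$-submodule. Lemma \ref{lem-cyclic} (i) gives (iii).
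\end{proof}

\subsection{The Classification}

Fix a type $\ww$. The hyperplanes $\gamma_k^\perp$ divide $\fa_\ww$ into finitely many \emph{faces}. Two points lie in the same face when they give the same signs to all $\gamma_k$. The sets $I_-,I_0,I_+$ depend only on the face. For each face $F$ choose once and for all a point $\nu_F\in F\cap P$. Let $\uu(F)$ be the corresponding type from Section \ref{sec-levi}, and write $\Ind_F=\Ind_{\nu_F}$. Put
\[m_F=|I_0|,\qquad s_F=\dim\mathrm{Span}\{\gamma_k\mid k\in I_0\}.\]
By Lemma \ref{lem-coset}, the invariants $m,r,s$ of $\uu(F)$ are $m_F,r,s_F$. Accordingly we call $F$ \emph{toric} if $m_F+r=2s_F$.

We can now prove the main theorem.

\begin{thm}\label{thm-main}
The simple Harish-Chandra $\cqg$-modules of type $\ww$ are, without repetition, the modules
\[\Ind_F\,N(\Lambda,\chi),\]
where $F$ is a toric face of $\fa_\ww$, $\Lambda$ is a proper maximal commutative subgroup of $\EE_{\uu(F)}$, and $[\chi]$ is a nonresonant orbit of characters of $\Lambda$. Such a module has the basis $\{x_-^{\mathbf a}\otimes e_\gamma\}$. It is graded by $\Gamma_\Lambda$-degree together with $\nu_F$-degree, and its character is
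\[\Big(\sum_{\gamma\in\Gamma_\Lambda}\mathrm e^{\gamma}\Big)\prod_{k\in I_-}\frac1{1-\mathrm e^{\deg x_k}}.\]
\end{thm}

\begin{proof}
\emph{Step 1.} Each listed module is simple by Theorems \ref{thm-ind} and \ref{thm-cusp}. Transport the degree map of $N(\Lambda,\chi)$ to $A_\ww$ through $(\mu,\mu')\mapsto(z_1\inv\mu,z_2\inv\mu')$, and combine it with the $\nu_F$-degree. This grades the induced module. The basis and the character are read off from \eqref{eq-ind}. The components are finite dimensional, since the $x_k$ with $k\in I_-$ have negative $\nu_F$-degree.

\emph{Step 2.} Let $M$ be a simple Harish-Chandra module of type $\ww$, graded by a lattice $\Gamma$. Let $I$ be the set of $k$ such that $x_k$ is injective on $M$. By Lemma \ref{lem-pbw} (ii), the other generators are locally nilpotent. Let $\Sigma\subset\Gamma$ be the finitely generated monoid generated by $\deg\EE$ and the $\deg x_k$, $k\in I$.

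Order the generators with those indexed by $I$ first. Then $A$ is spanned by the products $h\,x_I^{\mathbf a}x_{I'}^{\mathbf b}$, where $h\in\EE$ and $I'$ is the complement of $I$. A fixed nonzero homogeneous vector is killed by all but finitely many $x_{I'}^{\mathbf b}$. Hence
\begin{equation}\label{eq-support}
\{\gamma\mid M_\gamma\ne0\}\subset Y+\Sigma\quad\text{for a finite set }Y\subset\Gamma.
\end{equation}

\emph{Step 3.} Let $E$ be the largest linear subspace of the rational polyhedral cone $\mathbb R_{\ge0}\Sigma$. Choose a linear form $\xi:\Gamma\to\Z$ that is nonpositive on this cone and vanishes on it exactly along $E$. After scaling, $\xi\circ\deg$ has the form $(\nu_1,\mu)-(\nu_2,\mu')$ with $\nu_1,\nu_2\in P$. It vanishes on $\EE$, so $\nu_2=w_1\inv\nu_1=w_2\inv\nu_1$. Let $F$ be the face containing $\nu=\nu_1$.

By \eqref{eq-support}, the $\nu$-grading of $M$ is bounded above. By Theorem \ref{thm-ind}, its highest component $N$ is the joint kernel of the $x_k$, $k\in I_+$. The set $\Gamma'=\Sigma\cap E$ is a group. As a monoid it is generated by $\deg\EE$ and the $\deg x_k$ with $k\in I\cap I_0$. The form $\xi$ is negative on the other generators of $\Sigma$. So \eqref{eq-support} shows that the support of $N$ lies in finitely many cosets of $\Gamma'$.

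The module $M$ is a quotient of $A/\sum_{k\in I_+}Ax_k$. By Proposition \ref{prop-cartan}, it therefore lies in $\OO_{\nu_F}$ as well, with the same top. Hence $M=\Ind_FN$, where $N$ is a simple $\Gamma$-graded $A_{\uu(F)}$-module. The images under $\varphi$ of $\EE$ and of the $x_k$, $k\in I\cap I_0$, are injective on $N$. So $N$ is cuspidal. It is simple over $\cqg$ by Theorem \ref{thm-ind} (ii). Theorem \ref{thm-cusp} now shows that $M$ is on the list.

\emph{Step 4.} It remains to recover the data from $M=\Ind_FN(\Lambda,\chi)$. For $k\in I_+$, the element $x_k$ is locally nilpotent on $M$. For $k\in I_-$ it is not, by \eqref{eq-ind}. For $k\in I_0$ it is not, by Theorem \ref{thm-cusp} (ii) applied to $\varphi(x_k)$, which is nonzero by the proof of Proposition \ref{prop-cartan}. So $M$ determines $I_+$, and hence its top. Among the remaining generators, those preserving the top are the ones indexed by $I_0$. Thus $M$ determines $F$. Its top then determines $(\Lambda,[\chi])$.
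\end{proof}

The first two applications use a symmetry of the roots $\gamma_k$.

\begin{lem}\label{lem-sym}
The multiset of the restrictions of $\gamma_1,\dots,\gamma_m$ to $\fa_\ww$ is stable under change of sign.
\end{lem}

\begin{proof}
In the free abelian group on $\Phi$ we have $[\Phi_w]-[-\Phi_w]=[\Phi^+]-[w\Phi^+]$. The multisets $w_1\Phi^+$ and $w_2\Phi^+$ have the same restriction to $\fa_\ww$. Hence so do $\Phi_{w_1}\sqcup(-\Phi_{w_2})$ and $(-\Phi_{w_1})\sqcup\Phi_{w_2}$.
\end{proof}

\begin{cor}\label{cor-gk}
A simple Harish-Chandra module of type $\ww$ has Gelfand--Kirillov dimension $(m+r)/2$, which is half the dimension of the symplectic leaves in $G^{w_1,w_2}$.
\end{cor}

\begin{proof}
Let $v=1\otimes e_0$. A product of $j$ homogeneous generators of $R$ has degree of size $O(j)$. So it maps $v$ into the span of the $x_-^{\mathbf a}\otimes e_\gamma$ with $|\mathbf a|,|\gamma|=O(j)$.

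Conversely, the basis vectors with $|\mathbf a|,|\gamma|\le j$ are reached from $v$ by polynomials of degree $O(j)$ in the generators of $A$. After multiplication by one power $c^{O(j)}$, they are reached by polynomials of degree $O(j)$ in the generators of $R$. So the dimension is $|I_-|+\mathrm{rank}\,\Gamma_\Lambda$.

By the proof of Lemma \ref{lem-toric}, $\Lambda$ has rank $n+s_F-r$. So $\Gamma_\Lambda$ has rank $m_F+r-s_F=(m_F+r)/2$. By Lemma \ref{lem-sym}, $|I_-|=(m-m_F)/2$.
\end{proof}

\begin{cor}\label{cor-exist}
A primitive ideal of type $\ww$ is the annihilator of a simple Harish-Chandra module if and only if
\[|\Phi_{w_1}\cap\im(w_1-w_2)|+|\Phi_{w_2}\cap\im(w_1-w_2)|=\mathrm{rank}(w_1-w_2).\]
This holds in particular when $w_1=w_2$ and when $w_1w_2\inv$ is a reflection.
\end{cor}

\begin{proof}
Denote the left side by $m_0$. For any face, $\im(w_1-w_2)=z_1\im(u_1-u_2)$ lies in the span of the $\gamma_k$, $k\in I_0$. So an open face has $m_F=m_0$ and $s_F=r$. In particular $m_0\ge r$, and an open face is toric exactly when $m_0=r$.

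For an arbitrary face, the restrictions to $\fa_\ww$ of the $\gamma_k$, $k\in I_0$, span a space of dimension $s_F-r$. By Lemma \ref{lem-sym}, at least $2(s_F-r)$ of these restrictions are nonzero. Hence $m_F+r\ge2s_F+(m_0-r)$. So toric faces exist if and only if $m_0=r$.

Given a toric face, choose $\Lambda$ containing $c$ and a nonresonant orbit. Twisting the resulting module by $T$ reaches every primitive ideal of type $\ww$. Finally, if $w_1=s_\beta w_2$ with $\beta>0$, then $\beta$ lies in exactly one of $\Phi_{w_1}$ and $\Phi_{w_2}$.
\end{proof}

\subsection{Modules of $(w,w)$ Type}

We recall the typical $\C_q[SL_2]$-modules of type $(s_1,s_1)$ from \cite[Section 3.1]{ZZZ}. Write $x_{11},x_{12},x_{21},x_{22}$ for the generators. Such a module has a basis $\{e_j\}$ indexed by $\Z_{\ge0}$, $\Z_{\le0}$ or $\Z$. It is then called of highest weight, lowest weight or Laurent type. The element $x_{11}$ lowers $j$ by 1, the element $x_{22}$ raises it by 1, and $x_{12},x_{21}$ act diagonally. Every pair of nonzero numbers is the pair of eigenvalues of $x_{12},x_{21}$ on a basis vector of some typical module.

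Fix a reduced expression $w=s_{i_1}\cdots s_{i_l}$ and put $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. Let $M_k$ be a typical module lifted to $\cqg$ along the $i_k$-th copy of $SL_2$, and let $\C_t$ be the one dimensional module attached to $t\in T$. By \cite[Section 3.3]{ZZZ}, the tensor module
\begin{equation}\label{eq-tensor}
M_1\otimes M_2\otimes\cdots\otimes M_l\otimes\C_t
\end{equation}
is simple of type $(w,w)$. With $a_k=-(w\lambda,\beta_k^\vee)$, the normal elements act on it by
\begin{equation}\label{eq-normal}
c^+_\lambda\mapsto t^{\lambda}\,x_{21}^{a_1}\otimes\cdots\otimes x_{21}^{a_l},\qquad c^-_\lambda\mapsto t^{-\lambda}\,x_{12}^{a_1}\otimes\cdots\otimes x_{12}^{a_l}.
\end{equation}

For $\ww=(w,w)$ we have $\fa_\ww=P_\Q$. A face is toric exactly when the $\beta_k$ orthogonal to it are linearly independent. The group $\EE_{\uu(F)}$ is commutative, so the only choice of $\Lambda$ is the whole group, and it is proper.

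\begin{thm}\label{thm-ww}
For any reduced expression of $w$, every simple Harish-Chandra module of type $(w,w)$ is isomorphic to a tensor module \eqref{eq-tensor}.
\end{thm}

\begin{proof}
Let $M=\Ind_FN(\Lambda,\chi)$, $\nu=\nu_F$ and $\uu(F)=(u,u)$. Let $Z$ be the set of $k$ with $(\nu,\beta_k)=0$.

On a typical module lifted along $\alpha_i$, an element of biweight $(\mu,\mu')$ acts as zero unless $\mu-\mu'\in\Z\alpha_i$. In that case it lowers $j$ by $d=(\mu+\mu',\alpha_i^\vee)/2$ \cite[Section 3.2]{ZZZ}, and $s_i\mu-\mu'=-d\alpha_i$. So for any weight $\eta$, the module is $(s_i\eta,\eta)$-graded by $\deg e_j=j(\eta,\alpha_i)$. Consequently \eqref{eq-tensor} is $\nu$-graded, with
\[\deg(e_{j_1}\otimes\cdots\otimes e_{j_l}\otimes1)=-\sum_kj_k(\nu,\beta_k).\]
Take $M_k$ of highest weight type if $(\nu,\beta_k)>0$, and of lowest weight type if $(\nu,\beta_k)<0$. Then the tensor module lies in $\OO_\nu$. Every basis vector $v$ with $j_k=0$ for $k\notin Z$ lies in its top.

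We choose the remaining data so that $\Lambda=\EE_{\uu(F)}$ acts on $v$ by $\chi$. This group is generated by the images of all $c^+_\lambda$ and of the $c^+_\lambda c^-_\lambda$ with $\lambda=z_2\omega_i$, $i\in\supp(u,u)$. Let $b_k$ be the eigenvalue of $x_{12}x_{21}$ on $e_{j_k}$. For $k\in Z$ it can be prescribed freely in $\C^*$. By \eqref{eq-normal}, the generator of the second kind indexed by $i$ acts on $v$ by a fixed nonzero constant times
\[\prod_{k\in Z}b_k^{-(\omega_i,\,u\inv z_1\inv\beta_k^\vee)}.\]
The roots $u\inv z_1\inv\beta_k$, $k\in Z$, form a basis of the span of the $\alpha_i$, $i\in\supp(u,u)$. So the matrix of exponents is square and nonsingular, and we can match $\chi$ on these generators. We then choose $t$ to match $\chi$ on the $c^+_\lambda$. This does not affect the $c^+_\lambda c^-_\lambda$.

The top of the tensor module is now a simple $A_{\uu(F)}$-module having $\chi$ as a weight. By Step 5 of the proof of Theorem \ref{thm-cusp}, it is $N(\Lambda,\chi)$. By Theorem \ref{thm-ind}, the tensor module is isomorphic to $M$.
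\end{proof}

In particular, the family of tensor modules with finite dimensional weight spaces does not depend on the reduced expression. This extends the known independence for highest weight factors \cite{LS}.

\subsection{$G=SL_2(\C)$ and $G=SL_3(\C)$ Cases}

\begin{ex}
Let $G=SL_2(\C)$. In type $(s_1,s_1)$ there are three faces, all toric. They give the highest weight, lowest weight and Laurent type modules. For the zero face, $p$ is a nonzero multiple of $1+q^{\pm1}x_{12}x_{21}$. So nonresonance means that the eigenvalues of $x_{12}x_{21}$ avoid $-q^{2\Z+1}$, which is the condition in \cite{ZZZ}.

In type $(s_1,e)$, the group $\Lambda$ is generated by $\C^*$ and $x_{11}^ax_{21}^b$ with $a,b$ coprime. It is proper exactly when $b\ne0$. The typical modules are the case $a=0$.
\end{ex}

\begin{ex}
Let $G=SL_3(\C)$. Table \ref{tab-sl3} lists the number of toric faces for each of the 36 types. Harish-Chandra modules exist in 30 of them.

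\begin{table}[h]
\centering
\caption{\label{tab-sl3}Simple Harish-Chandra modules for $G=SL_3(\C)$}
\begin{tabular}{l|cccc|ccc|cc}
\hline
$r=\mathrm{rank}(w_1-w_2)$ & 0&0&0&0 & 1&1&1 & 2&2\\
$m=l(w_1)+l(w_2)$ & 0&2&4&6 & 1&3&5 & 2&4\\
\hline
number of types & 1&2&2&1 & 4&10&4 & 6&6\\
toric faces for each type & 1&3&9&12 & 1&3&2 & 1&0\\
Gelfand--Kirillov dimension & 0&1&2&3 & 1&2&3 & 2&--\\
\hline
\end{tabular}
\end{table}

For instance, let $w_0$ be the longest element and $\ww=(w_0,e)$. Then $\fa_\ww$ is the line through $\omega_1-\omega_2$. For $\nu=\omega_1-\omega_2$ we have $\Theta=\{1\}$, $z_1=z_2=s_2$ and $\uu=(s_1,e)$. The only generator of negative degree is the one of weight $\alpha_2$, say $x$. So every simple module $N$ of type $(s_1,e)$ gives a simple module $\C[x]\otimes N$ of type $(w_0,e)$. The zero face is toric too, and gives cuspidal modules with a basis indexed by $\Z^2$. By contrast, the tensor modules of type $(w_0,e)$ constructed in \cite{ZZZ} are never simple.
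\end{ex}

\end{document}
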